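\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Quadratic transport estimates for support measures]{Sharp quadratic transport estimates\\ for support measures of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hug and Schneider proved that the support measures of convex bodies are $\frac12$-H\"older continuous from the Hausdorff metric to the bounded Lipschitz metric. We prove a stronger estimate, in which the bounded Lipschitz metric is replaced by a quadratic transport cost and the Hausdorff distance by differences of three intrinsic volumes. The constants are explicit and independent of the ambient dimension. This determines the optimal H\"older exponent of every support measure in the $p$-Wasserstein metric, $\min\{1/2,1/p\}$, and in the L\'evy--Prokhorov metric, $1/3$. For mixed area measures we prove a dimension-free transport inequality with the best constant.
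\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. A convex body is a nonempty compact convex subset of $\R^n$. We write $B^n$ for the unit ball, $\kappa_n$ for its volume, $h_K$ for the support function of $K$, and $d_H$ for the Hausdorff metric. The intrinsic volumes are $V_j$, with $V_j=0$ for $j>n$. For standard facts of convex geometry we refer to \cite{S}.

Let $\Sigma=\R^n\times\Sn$, with the Euclidean metric of $\R^{2n}$. For a Borel set $\eta\subset\Sigma$ and $r>0$, consider the points $x+tu$, where $0<t\le r$, $(x,u)\in\eta$, and $u$ is an outer normal of $K$ at $x\in K$. They form a set of volume
\[
\sum_{i=0}^{n-1}r^{n-i}\kappa_{n-i}\Lambda_i(K,\eta).
\]
This defines the \emph{support measures} $\Lambda_i(K)=\Lambda_i(K,\cdot)$. They are weakly continuous in $K$, and $\Lambda_i(K)$ has total mass $V_i(K)$. Up to normalization, the marginals of $\Lambda_i(K)$ are the $i$th curvature measure and the $i$th area measure $S_i(K)$.

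We write $|\mu|$ for the total mass of a finite measure $\mu$, and $\bar\mu=\mu/|\mu|$. We use three distances.
\begin{itemize}
\item The bounded Lipschitz distance $d_{bL}(\mu,\nu)$ is the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over $1$-Lipschitz functions with $|f|\le1$.
\item The L\'evy--Prokhorov distance $d_{LP}(\mu,\nu)$ is the infimum of all $t>0$ such that $\mu(\eta)\le\nu(\eta^t)+t$ and $\nu(\eta)\le\mu(\eta^t)+t$ for all Borel sets $\eta$. Here $\eta^t$ is the open $t$-neighbourhood of $\eta$.
\item For probability measures and $1\le p<\infty$, the Wasserstein distance $W_p(\mu,\nu)$ is the infimum of $(\int|z-z'|^p\,d\gamma)^{1/p}$ over all couplings $\gamma$ of $\mu$ and $\nu$.
\end{itemize}

\subsection*{Previous results}
Adapting work of Chazal, Cohen-Steiner and M\'erigot \cite{CCM} on curvature measures, Hug and Schneider \cite{HS} proved that
\begin{equation}\label{HS}
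d_{bL}(\Lambda_i(K),\Lambda_i(L))\le C(n,R)\,d_H(K,L)^{1/2}
\end{equation}
for $K,L$ in a ball of radius $R$. They showed that the exponent is optimal for $1\le i\le n-1$. To my knowledge, \eqref{HS} is still the best continuity estimate for general support measures. By the standard comparisons between the metrics, it gives the exponent $1/4$ for $d_{LP}$ and, for normalized measures, $1/(2p)$ for $W_p$. In the special case $i=0$, the exponent $1/2$ for $W_2$ follows by applying to support functions the $L^2$ estimate for gradients of convex functions in \cite[Theorem 3.5]{CCM}; that estimate was refined in \cite{DM}. Later work on area measures has improved estimates in the opposite direction, that is, stability in Minkowski's problem \cite{AM,BMR}.

The proof of \eqref{HS} writes $\Lambda_i$ as a linear combination of local parallel volumes, with coefficients of both signs. This works for a norm such as $d_{bL}$, but it does not preserve quadratic transport bounds. We construct a coupling for each $\Lambda_i$ directly.

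\subsection*{New results}
A \emph{subcoupling} of $\mu$ and $\nu$ is a nonnegative measure on the product space whose marginals are at most $\mu$ and $\nu$, respectively. For convex bodies $K,L$ put
\[
M=\conv(K\cup L),\qquad D=\diam M,\qquad \rho_j=2V_j(M)-V_j(K)-V_j(L).
\]
The deviations $\rho_j$ go back to Florian \cite{F}; see also \cite{CD}. If $K\subset L$, then $\rho_j=V_j(L)-V_j(K)$. Finally, let
\[
\beta_i=\frac{(i+1)\kappa_{i+1}}{2\kappa_i}\le\sqrt{\frac{\pi(i+1)}2}.
\]

\begin{thm}\label{main}
For all convex bodies $K,L\subset\R^n$ and $0\le i\le n-1$, there is a subcoupling $\gamma$ of $\Lambda_i(K)$ and $\Lambda_i(L)$ such that, in the variables $((x,u),(x',u'))\in\Sigma^2$,
\begin{align}
V_i(K)+V_i(L)-2|\gamma|&\le\rho_i,\label{mass}\\
\int|u-u'|^2\,d\gamma&\le4\beta_i\rho_i,\label{normal}\\
\int|x-x'|^2\,d\gamma&\le4\beta_iD\rho_{i+1}+4(i+1)\rho_{i+2}.\label{position}
\end{align}
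\end{thm}

Denote the sum of the three right-hand sides by
\[
\mathcal D_i=(1+4\beta_i)\rho_i+4\beta_iD\rho_{i+1}+4(i+1)\rho_{i+2}.
\]

\begin{cor}\label{cor}
Let $\mu=\Lambda_i(K)$ and $\nu=\Lambda_i(L)$. Then
\begin{align}
d_{bL}(\mu,\nu)^2&\le(V_i(K)+V_i(L))\,\mathcal D_i,\label{bl}\\
d_{LP}(\mu,\nu)&\le\max\{\mathcal D_i^{1/3},\mathcal D_i\},\label{lp}\\
W_2(\bar\mu,\bar\nu)^2&\le\frac{(D^2+4)\,\mathcal D_i}{\max\{V_i(K),V_i(L)\}}\qquad\text{if }\mu,\nu\ne0.\label{w2}
\end{align}
If $K,L$ lie in a ball of radius $R$, then $\mathcal D_i\le C(n,R)\,d_H(K,L)$. Consequently \eqref{HS} holds, and
\begin{align}
d_{LP}(\mu,\nu)&\le C(n,R)\,d_H(K,L)^{1/3},\label{lpH}\\
W_p(\bar\mu,\bar\nu)&\le C(n,R,\tau)\,d_H(K,L)^{\min\{1/2,1/p\}},\label{wpH}
\end{align}
where in \eqref{wpH} we assume $V_i(K),V_i(L)\ge\tau>0$.
\end{cor}

\begin{thm}\label{sharp}
The exponents in \eqref{lpH} and \eqref{wpH} are optimal for every $n\ge2$, $0\le i\le n-1$ and $1\le p<\infty$. This remains true for nested bodies that contain a unit ball and lie in $(5+\sqrt n)B^n$.
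\end{thm}

Even for $d_{bL}$, the new bound can be of smaller order than \eqref{HS}. Let $L=B^n$, and obtain $K$ by cutting off a cap of height $\delta$. The set $(L+B^n)\setminus(K+B^n)$ lies in $2L\setminus2K$, so Steiner's formula gives $\rho_j=O(\delta^{(n+1)/2})$ for all $j$. Thus \eqref{bl} gives $O(\delta^{(n+1)/4})$, whereas \eqref{HS} gives $O(\delta^{1/2})$.

For the spherical marginals, a separate argument gives an absolute constant. It applies to all mixed area measures.

\begin{thm}\label{mixed}
Let $K_j\subset L_j$ be convex bodies for $j=1,\dots,n-1$. Let $\mu=S(K_1,\dots,K_{n-1},\cdot)\neq0$ and $\nu=S(L_1,\dots,L_{n-1},\cdot)$ be their mixed area measures. Then, for the Euclidean distance on $\Sn$,
\begin{equation}\label{mixedeq}
W_2(\bar\mu,\bar\nu)^2\le2\Bigl(1-\frac{|\mu|^2}{|\nu|^2}\Bigr).
\end{equation}
The factor $2$ is best possible in every dimension. For arbitrary $K,L$ with $V_i(K),V_i(L)>0$, it follows that
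\begin{equation}\label{area}
W_2\bigl(\overline{S_i(K)},\overline{S_i(L)}\bigr)^2\le\frac{8\rho_i}{V_i(M)}.
\end{equation}
\end{thm}

The coupling in Theorem \ref{main} is obtained by intersecting both bodies with the same random flat of codimension $i$ and maximizing the same random linear functional on both sections. Section \ref{s2} describes this construction. Section \ref{s3} proves two inequalities for nested polytopes. One controls the normals, through projections, and the other controls the positions, through sections. The remaining sections complete the proofs.

\section{A common parametrization of the support measures}\label{s2}

Fix $i\in\{0,\dots,n-1\}$. Let $E$ be a uniformly distributed $i$-dimensional linear subspace of $\R^n$. Given $E$, let $v$ be a uniformly distributed unit vector in $E^\perp$. We write $K|E$ for the orthogonal projection of $K$ onto $E$. On the space $\Omega$ of triples $(E,v,y)$ with $y\in E$, define a measure $m$ by
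\[
\int_\Omega f\,dm=c\,\E\int_Ef(E,v,y)\,\Ha^i(dy).
\]
Here $c=c(n,i)$ is the constant in Kubota's formula $V_i(K)=c\,\E\,\Ha^i(K|E)$. Thus
\begin{equation}\label{kubota}
m(\Omega_K)=V_i(K),\qquad\text{where }\Omega_K=\{(E,v,y):y\in K|E\}.
\end{equation}
In this normalization, Crofton's formula \cite[Theorem 5.1.1]{SW} reads
\begin{equation}\label{crofton}
\int_\Omega V_j\bigl(K\cap(y+E^\perp)\bigr)\,dm=\frac{(i+j)!\,\kappa_{i+j}}{i!\,\kappa_i\;j!\,\kappa_j}\,V_{i+j}(K),
\end{equation}
with $V_j(\emptyset)=0$. Both sides vanish if $i+j>n$. The coefficient equals $\beta_i$ for $j=1$ and $i+1$ for $j=2$.

Let $P$ be a polytope and $F$ an $i$-dimensional face. Write $T_F$ for the direction space of $F$, $N(P,F)\subset T_F^\perp$ for its normal cone, and $\sigma_F$ for the uniform probability measure on $\Sn\cap T_F^\perp$. Then \cite[Section 4.2]{S}
\begin{equation}\label{poly}
\int f\,d\Lambda_i(P)=\sum_{\dim F=i}\int_F\int_{N(P,F)\cap\Sn}f(x,u)\,\sigma_F(du)\,\Ha^i(dx).
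\end{equation}

The next lemma is a form of the Crofton formula for support measures; compare Glasauer \cite{G}. We include a proof.

\begin{lem}\label{param}
Let $P$ be an $n$-dimensional polytope. For $m$-almost every $(E,v,y)\in\Omega_P$ the following hold, with $H=E\oplus\R v$.
\begin{enumerate}
\item[(a)] The functional $\ip{\cdot}{v}$ has a unique maximizer $x_P$ on $P\cap(y+E^\perp)$.
\item[(b)] The polytope $P|H$ has a unique outer unit normal $u_P\in H$ at its highest point on the line $y+\R v$, where height is measured in direction $v$.
\end{enumerate}
The image of $m|_{\Omega_P}$ under $(x_P,u_P)$ is $\Lambda_i(P)$.
\end{lem}

\begin{proof}
For fixed $(E,y)$, assertion (a) holds for almost every $v$. For fixed $(E,v)$, assertion (b) holds for almost every $y$. After discarding another null set, we may assume that $T_F\cap E^\perp=\{0\}$ for every $i$-face $F$, and that $y$ is not in the projection of a face of dimension less than $i$.

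The face containing $x_P$ in its relative interior then has dimension at least $i$. If its dimension exceeded $i$, its direction space would meet $E^\perp$ nontrivially. Then $x_P$ would be the midpoint of a segment in $P\cap(y+E^\perp)$, contradicting (a). So this face has dimension $i$.

For each $i$-face $F$ we have $\R^n=T_F^\perp\oplus E$. Hence $v+E$ meets $T_F^\perp$ in exactly one point, which is nonzero. Let $w_F(E,v)\in H$ be the unit vector in its direction. If $x\in y+E^\perp$ lies in the relative interior of $F$, the normal cone of the polytope $P\cap(y+E^\perp)$ at $x$ is $N(P,F)+E$. Therefore $x$ is a maximizer if and only if $w_F\in N(P,F)$. In that case $w_F$ is an outer normal of $P|H$ at the highest point $x|H$, so $u_P=w_F$.

Let $J_F(E)$ be the Jacobian of the projection $T_F\to E$. Substituting $y=x|E$ on each face, we obtain
\[
\int_{\Omega_P}f(x_P,u_P)\,dm=\sum_{\dim F=i}c\,\E\Bigl[J_F\,\mathbf 1\{w_F\in N(P,F)\}\int_Ff(x,w_F)\,\Ha^i(dx)\Bigr].
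\]
The measure $c\,\E[J_F\mathbf 1\{w_F\in\cdot\}]$ on $\Sn\cap T_F^\perp$ is invariant under all orthogonal maps fixing $T_F$ pointwise. Its mass is $1$, by Kubota's formula for a unit cube in $T_F$. It therefore equals $\sigma_F$, and \eqref{poly} completes the proof.
\end{proof}

\section{Two inequalities for nested polytopes}\label{s3}

The first inequality is a quantitative form of the monotonicity of surface area.

\begin{lem}\label{Lnormal}
Let $i\ge1$, let $A\subset A'$ be full-dimensional polytopes in $\R^i\times\R$, and let $U=A|\R^i$. For almost every $y\in U$, let $n_A^+(y)$ and $n_A^-(y)$ be the outer unit normals at the highest and lowest points of $A$ over $y$. Define $n_{A'}^\pm$ in the same way. Then
\[
\sum_\pm\int_U|n_A^\pm-n_{A'}^\pm|^2\,dy\le4\bigl(V_i(A')-V_i(A)\bigr).
\]
\end{lem}

\begin{proof}
Replacing $A'$ by $A'\cap(U\times\R)$ leaves the left side unchanged and does not increase the right side. So we may write
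\[
A=\{(y,t):y\in U,\ -a_-(y)\le t\le a_+(y)\},
\]
and similarly for $A'$ with functions $b_\pm\ge a_\pm$. All four functions are concave and piecewise affine. Put $\Phi(\xi)=\sqrt{1+|\xi|^2}$. The surface area of $A$ is
\begin{equation}\label{surf}
2V_i(A)=\sum_\pm I(a_\pm),\qquad I(a)=\int_U\Phi(\nabla a)\,dy+\int_{\partial U}a\,d\Ha^{i-1},
\end{equation}
where the boundary integrals together give the area of the vertical facets. The same formula holds for $A'$.

Fix a sign and omit it from the notation. The normal $n_A$ is $(-\nabla a,\pm1)/\Phi(\nabla a)$, and similarly for $n_{A'}$. With $X=(\nabla\Phi)(\nabla a)=\nabla a/\Phi(\nabla a)$, direct calculation gives
\begin{equation}\label{breg}
\begin{split}
\Phi(\nabla b)-\Phi(\nabla a)-\ip{X}{\nabla(b-a)}&=\Phi(\nabla b)\bigl(1-\ip{n_A}{n_{A'}}\bigr)\\
&\ge\tfrac12|n_A-n_{A'}|^2.
\end{split}
\end{equation}

Extend $a$ to $\R^i$ as a minimum of finitely many affine functions, and let $a_\varepsilon$ be a mollification. The field $X_\varepsilon=(\nabla\Phi)(\nabla a_\varepsilon)$ satisfies $|X_\varepsilon|\le1$. Since $\Phi$ is convex and $a_\varepsilon$ is concave,
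\[
\operatorname{div}X_\varepsilon=\operatorname{tr}\bigl(\nabla^2\Phi(\nabla a_\varepsilon)\,\nabla^2a_\varepsilon\bigr)\le0.
\]
Apply the divergence theorem to $(b-a)X_\varepsilon$, use $b-a\ge0$, and let $\varepsilon\to0$. This yields
\[
\int_U\ip{X}{\nabla(b-a)}\,dy\ge-\int_{\partial U}(b-a)\,d\Ha^{i-1}.
\]
Together with \eqref{breg}, it gives $I(b)-I(a)\ge\frac12\int_U|n_A-n_{A'}|^2\,dy$. Now sum over both signs and use \eqref{surf}.
\end{proof}

Let $G$ be a standard Gaussian vector in $\R^d$, $d\ge1$. For Lipschitz functions on $\R^d$ define the symmetric bilinear form
\[
Q(f,g)=\E\bigl[f(G)g(G)-\ip{\nabla f(G)}{\nabla g(G)}\bigr].
\]
We omit the argument $G$ from now on. For every convex body $A\subset\R^d$,
\begin{equation}\label{gauss}
V_1(A)=\sqrt{2\pi}\,\E h_A,\qquad V_2(A)=\pi\,Q(h_A,h_A).
\end{equation}
The first identity is the mean width formula. For $d\ge2$, the second is the classical formula
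\[
V_2(A)=\pi\int_{\mathbb S^{d-1}}\bigl((d-1)h_A^2-|\nabla_Sh_A|^2\bigr)\,d\sigma,
\]
where $\sigma$ is the uniform probability measure and $\nabla_S$ is the spherical gradient. (This formula follows by integrating $h_A$ against $S_1(A)=(h_A+\frac1{d-1}\Delta_Sh_A)\Ha^{d-1}$.) To pass to \eqref{gauss}, use $\E|G|^2=d$ and $|\nabla h_A|^2=h_A^2+|\nabla_Sh_A|^2$ on the sphere. For $d=1$, both sides of the second identity vanish.

\begin{lem}\label{Lposition}
Let $A\subset A'$ be nonempty polytopes in $\R^d$ with $\diam A'\le D$. Put $\Delta_j=V_j(A')-V_j(A)$. Then
\[
\int_{\mathbb S^{d-1}}|\nabla h_{A'}-\nabla h_A|^2\,d\sigma\le2D\Delta_1+2\Delta_2.
\]
\end{lem}

\begin{proof}
Translate so that $0\in A$. Put $\phi=h_{A'}-h_A\ge0$ and $\alpha=\E\phi=\Delta_1/\sqrt{2\pi}$. The gradient of a support function is a point of the body, so $|\nabla\phi|\le D$ and $|\nabla h_{A'}|\le D$. By homogeneity, the integral to be estimated equals $\E|\nabla\phi|^2$.

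\emph{Step 1.} Let $g$ be the Gaussian density and $h$ a support function. Euler's identity $h(z)=\ip{z}{\nabla h(z)}$ gives
\[
Q(\phi,h)=-\int_{\R^d}\ip{\nabla(\phi g)}{\nabla h}\,dz\ge0.
\]
For the inequality, mollify $h$, integrate by parts, and use $\phi g\ge0$ and the convexity of $h$. Hence
\begin{equation}\label{step1}
-Q(\phi,\phi)=Q(\phi,h_A)-Q(\phi,h_{A'})\le Q(\phi,h_A+h_{A'})=\Delta_2/\pi.
\end{equation}

\emph{Step 2.} Let $\phi=\sum_{k\ge0}\phi_k$ be the Hermite expansion, so that $\E\phi^2=\sum_k\E\phi_k^2$ and $\E|\nabla\phi|^2=\sum_kk\,\E\phi_k^2$. We have $\phi_0=\alpha$ and $\E\phi_1^2=|s|^2$, where $s=\E[G\phi]$. Since $k\le2(k-1)$ for $k\ge2$,
\[
\E|\nabla\phi|^2\le|s|^2+2\alpha^2-2Q(\phi,\phi).
\]
Choose coordinates with $s=|s|e_1$. Since $\phi\ge0$, the Cauchy--Schwarz inequality and Gaussian integration by parts give
\[
|s|^2\le\E\phi\cdot\E[G_1^2\phi]=\alpha\bigl(\alpha+\E[G_1\partial_1\phi]\bigr)\le\alpha^2+D\alpha.
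\]
With \eqref{step1}, we obtain
\begin{equation}\label{step2}
\E|\nabla\phi|^2\le3\alpha^2+D\alpha+2\Delta_2/\pi.
\end{equation}

\emph{Step 3.} We claim that $\alpha^2\le D\alpha+\Delta_2/\pi$. This is clear if $\alpha\le D$, so assume $\alpha>D$. By \eqref{gauss},
\[
(\E h_{A'})^2\le\E h_{A'}^2\le V_2(A')/\pi+D^2.
\]
The Gaussian Poincar\'e inequality gives $(\E h_A)^2\ge Q(h_A,h_A)=V_2(A)/\pi$. Since $0\le\E h_A\le\E h_{A'}$, we get
\[
\alpha^2\le(\E h_{A'})^2-(\E h_A)^2\le\Delta_2/\pi+D^2\le\Delta_2/\pi+D\alpha,
\]
as claimed. Substitution in \eqref{step2} gives
\[
\E|\nabla\phi|^2\le\frac4{\sqrt{2\pi}}D\Delta_1+\frac5\pi\Delta_2\le2D\Delta_1+2\Delta_2.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
First let $K$ and $L$ be $n$-dimensional polytopes. Then so is $M$. Let $\gamma$ be the image of $m|_{\Omega_K\cap\Omega_L}$ under $((x_K,u_K),(x_L,u_L))$. By Lemma \ref{param}, it is a subcoupling of $\Lambda_i(K)$ and $\Lambda_i(L)$.

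\emph{Mass.} Since $\Omega_K\cup\Omega_L\subset\Omega_M$, formula \eqref{kubota} gives
\[
V_i(K)+V_i(L)-2|\gamma|=m(\Omega_K\triangle\Omega_L)\le m(\Omega_M\setminus\Omega_K)+m(\Omega_M\setminus\Omega_L)=\rho_i.
\]

\emph{Normals.} We claim that
\begin{equation}\label{uKM}
\int_{\Omega_K}|u_K-u_M|^2\,dm\le2\beta_i\bigl(V_i(M)-V_i(K)\bigr).
\end{equation}
For $i=0$ we have $u_K=u_M=v$. For $i\ge1$, apply Lemma \ref{Lnormal} to $K|H\subset M|H$ in $H=E\oplus\R v$. Replacing $v$ by $-v$ preserves the distribution of $(E,v)$ and exchanges highest and lowest points. Therefore
\[
\int_{\Omega_K}|u_K-u_M|^2\,dm\le2c\,\E\bigl[V_i(M|H)-V_i(K|H)\bigr].
\]
Given $H$, the subspace $E$ is a uniformly distributed hyperplane of $H$. Cauchy's surface area formula in $H$ thus gives
\[
c\,\E V_i(K|H)=\beta_i\,c\,\E\,\Ha^i(K|E)=\beta_iV_i(K),
\]
and likewise for $M$. This proves \eqref{uKM}.

\emph{Positions.} Fix $E$ and $y\in K|E$. Put $A=(K-y)\cap E^\perp$ and $A'=(M-y)\cap E^\perp$. For almost every $v$,
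\[
x_K=y+\nabla h_A(v),\qquad x_M=y+\nabla h_{A'}(v),
\]
with gradients taken in $E^\perp$. Apply Lemma \ref{Lposition} and integrate over $(E,y)$. The differences of intrinsic volumes of the sections are nonnegative also when $y\notin K|E$, so we may extend their integration to all of $\Omega$. By \eqref{crofton},
\begin{equation}\label{xKM}
\begin{split}
\int_{\Omega_K}|x_K-x_M|^2\,dm\le{}&2\beta_iD\bigl(V_{i+1}(M)-V_{i+1}(K)\bigr)\\
&+2(i+1)\bigl(V_{i+2}(M)-V_{i+2}(K)\bigr).
\end{split}
\end{equation}

Both \eqref{uKM} and \eqref{xKM} also hold with $L$ in place of $K$. On $\Omega_K\cap\Omega_L$ we have
\[
|u_K-u_L|^2\le2|u_K-u_M|^2+2|u_L-u_M|^2,
\]
and similarly for the positions. This proves \eqref{normal} and \eqref{position}.

\emph{General bodies.} Choose $n$-dimensional polytopes $K_k\to K$ and $L_k\to L$, with subcouplings $\gamma_k$ as above. These have bounded masses and are supported in a common compact set, so a subsequence converges weakly to a measure $\gamma$. By the weak continuity of support measures, $\gamma$ is a subcoupling of $\Lambda_i(K)$ and $\Lambda_i(L)$. Since $\conv(K_k\cup L_k)\to M$, both sides of \eqref{mass}--\eqref{position} converge along this subsequence.
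\end{proof}

The term $\rho_{i+2}$ cannot be omitted in general. Take $n=2$, $i=0$, $K=[-e_1,e_1]$ and $L=\conv(K\cup\{\varepsilon e_2\})$. Then $\rho_0=0$ and $\rho_1=O(\varepsilon^2)$. The new vertex carries mass of order $\varepsilon$, which must be moved a distance of at least $1$.

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\gamma$ from Theorem \ref{main} and put
\[
\varepsilon=|\mu|+|\nu|-2|\gamma|,\qquad T=\int_{\Sigma^2}|z-z'|^2\,d\gamma.
\]
Then $\varepsilon+T\le\mathcal D_i$. If $f$ is $1$-Lipschitz and $|f|\le1$, then
\[
\Bigl|\int f\,d\mu-\int f\,d\nu\Bigr|\le\sqrt{|\gamma|T}+\varepsilon\le\sqrt{(|\gamma|+\varepsilon)(T+\varepsilon)}.
\]
Since $|\gamma|+\varepsilon\le|\mu|+|\nu|$, this proves \eqref{bl}.

For a Borel set $\eta$ and $0<t\le1$, Chebyshev's inequality gives
\[
\mu(\eta)\le\varepsilon+\gamma(\eta\times\Sigma)\le\varepsilon+\nu(\eta^t)+T/t^2\le\nu(\eta^t)+\mathcal D_i/t^2.
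\]
The same holds with $\mu$ and $\nu$ exchanged. Taking $t=\min\{1,\mathcal D_i^{1/3}\}$, or letting $t\to0$ if $\mathcal D_i=0$, proves \eqref{lp}.

Let $b=\max\{|\mu|,|\nu|\}$. Then $\gamma/b$ is a subcoupling of $\bar\mu$ and $\bar\nu$. The two unmatched parts have the same mass $1-|\gamma|/b\le\varepsilon/b$. They lie in $M\times\Sn$, which has squared diameter $D^2+4$. Coupling them arbitrarily gives $W_2^2\le(T+(D^2+4)\varepsilon)/b$, and hence \eqref{w2}.

Now let $K,L$ lie in a ball of radius $R$, and put $\delta=d_H(K,L)\le2R$. Then $M$ lies in the same ball, and $M\subset K+\delta B^n$. In the mixed volume $V(M[j],B^n[n-j])$, replace the copies of $M$ by $K$ one at a time. By monotonicity and multilinearity, each replacement decreases it by at most $\delta R^{j-1}\kappa_n$. The same applies to $L$. Thus $\rho_0=0$ and
\[
\rho_j\le2jR^{j-1}V_j(B^n)\,\delta\qquad(1\le j\le n).
\]
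So $\mathcal D_i\le C(n,R)\delta$, which gives \eqref{HS}, \eqref{lpH}, and \eqref{wpH} for $p=2$. For other $p$, use $W_p\le W_2$ if $p\le2$, and $W_p^p\le(D^2+4)^{(p-2)/2}W_2^2$ if $p\ge2$.
\end{proof}

\section{Optimality of the exponents}

\begin{lem}\label{example}
Let $0\le i\le n-1$ and $0<r\le1$, and let $N\ge2$ be an integer. There are convex bodies $K\subset L\subset(5+\sqrt n)B^n$, both containing a unit ball, and a Borel set $\eta\subset\Sigma$ such that, with $t=1/(32N)$,
\[
d_H(K,L)\le\frac r{4N^2},\qquad\Lambda_i(L,\eta)\ge c_nr,\qquad\Lambda_i(K,\eta^t)=0.
\]
Here $c_n>0$ depends only on $n$.
\end{lem}

\begin{proof}
Put $a=1$ if $i=0$, and $a=r$ if $i\ge1$. Define
\begin{gather*}
P_N=\conv\{ase_1-rs^2e_2:s=0,\tfrac1N,\tfrac2N,\dots,1\},\qquad C=\sum_{k=3}^{i+1}[0,e_k],\\
Z_N=P_N+C,\qquad K_N=\conv\bigl(Z_N\cup(B^n-4e_2)\bigr),
\end{gather*}
with $C=\{0\}$ if $i\le1$. Take $K=K_N$ and $L=K_{2N}$. Each new vertex of $P_{2N}$ is at distance $r/(4N^2)$ from the midpoint of an edge of $P_N$. This gives the bound for $d_H$.

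Let $U=\{u\in\Sn:u_2>1/4\}$. For $u\in U$ we have $h_{B^n-4e_2}(u)<0\le h_{Z_N}(u)$, so $K_N$ and $Z_N$ have the same support set in direction $u$. By definition, their support measures therefore agree on $\R^n\times U$, where we may compute them by \eqref{poly}.

The upper edges of $P_N$ have outer normals
\begin{equation}\label{slopes}
\frac ra\,\frac{2k+1}N\,e_1+e_2,\qquad k=0,\dots,N-1.
\end{equation}
The coefficients of $e_1$ lie in $[0,2]$. Put
\[
U'=\{u\in\Sn:u_1^2+u_2^2\ge4/5,\ 0\le u_1\le2u_2\}.
\]
On $U'$ we have $u_2\ge2/5$. Hence $\eta\subset\R^n\times U'$ implies $\eta^t\subset\R^n\times U$.

\emph{The case $i=0$.} Let $\eta$ consist of the pairs $(x,u)$ where $x$ is one of the $N$ new vertices of $P_{2N}$ and $u\in U'$ is an outer normal of $P_{2N}$ at $x$. By \eqref{slopes}, with $2N$ in place of $N$, the planar exterior angle at each new vertex is at least $r/(5N)$. Hence $\Lambda_0(L,\eta)\ge c_nr$. Each new vertex is at distance at least $1/(2N)$ from all vertices of $P_N$, so $\Lambda_0(K,\eta^t)=0$.

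\emph{The case $i\ge1$.} Let $\eta$ be the union of the sets $F\times(N(Z_{2N},F)\cap U')$ over the $i$-faces $F=e+C$, where $e$ is an upper edge of $P_{2N}$. These faces have total $i$-volume at least $r$. The number $\sigma_F(N(Z_{2N},F)\cap U')$ is positive and depends only on $n-i$. Hence $\Lambda_i(L,\eta)\ge c_nr$.

On $\eta$, the ratio $u_1/u_2$ is an odd multiple of $1/(2N)$. The only $i$-faces of $Z_N$ with a normal in $U$ are the sums of $C$ and an upper edge of $P_N$. For their normals in $U$, the ratio $u_1/u_2$ is an integer multiple of $1/N$. The two ratios differ by at least $1/(2N)$. Since $u\mapsto u_1/u_2$ is $16$-Lipschitz on the convex set $\{u\in B^n:u_2>1/4\}$, we conclude that $\Lambda_i(K,\eta^t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For the bodies in Lemma \ref{example}, the masses $V_i(K)$ and $V_i(L)$ lie between positive constants depending only on $n$. With $\mu=\Lambda_i(K)$ and $\nu=\Lambda_i(L)$, the lemma gives
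\[
d_{LP}(\mu,\nu)\ge\min\Bigl\{c_nr,\frac1{32N}\Bigr\},\qquad W_p(\bar\mu,\bar\nu)\ge c_n'\,\frac{r^{1/p}}N.
\]
We make three choices of parameters.
\begin{itemize}
\item If $r=1/N$ and $N\to\infty$, then $d_H\le N^{-3}$ and $d_{LP}\ge c_n''/N$. So the exponent for $d_{LP}$ is at most $1/3$.
\item If $r=1$ and $N\to\infty$, then $d_H\le N^{-2}$ and $W_p\ge c_n'/N$. So the exponent for $W_p$ is at most $1/2$.
\item If $N=2$ and $r\to0$, then $d_H\le r$ and $W_p\ge c_n'r^{1/p}/2$. So the exponent for $W_p$ is at most $1/p$.\qedhere
\end{itemize}
\end{proof}

With $r=1$ and the test function $\max\{0,t-\operatorname{dist}(\cdot,\eta)\}$, the lemma also shows that the exponent in \eqref{HS} is optimal for $i=0$, a case not treated in \cite{HS}.

\section{Mixed area measures}

\begin{proof}[Proof of Theorem \ref{mixed}]
We use two standard facts \cite[Section 5.1]{S}. First, $\int u\,d\mu(u)=0$. Second, by the monotonicity of mixed volumes,
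\begin{equation}\label{order}
\int h_C\,d\mu\le\int h_C\,d\nu\qquad\text{for every convex body }C.
\end{equation}
In particular $q=|\mu|/|\nu|\le1$. On the sphere, $|u-v|^2=2-2\ip uv$. By Kantorovich duality \cite[Theorem 5.10]{V}, it therefore suffices to prove
\begin{equation}\label{dual}
\int f\,d\bar\mu+\int g\,d\bar\nu\ge q^2
\end{equation}
for all continuous $f,g$ with $f(u)+g(v)\ge\ip uv$ on $\Sn\times\Sn$.

Adding opposite constants to $f$ and $g$, we may assume that $\min g=g(v_0)=0$ for some $v_0$. Then $f(u)\ge\ip u{v_0}$, so $\int f\,d\mu\ge0$. Consider the convex body
\[
C=\{z\in\R^n:\ip zv\le q^2+g(v)\text{ for all }v\in\Sn\}.
\]
It contains $0$, and $h_C\le q^2+g$ on $\Sn$.

We claim that $h_C(u)\ge2q-f(u)$ for $u\in\Sn$. This is clear if $\lambda=2q-f(u)\le0$. If $\lambda>0$, we show that $\lambda u\in C$. Let $v\in\Sn$ and $s=\ip uv$. The required inequality is trivial if $s\le0$. If $0<s\le1$, then
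\[
\lambda s\le(2q-s+g(v))\,s\le q^2+g(v).
\]
This proves the claim. Now \eqref{order} gives
\[
\int f\,d\mu+\int g\,d\nu\ge2q|\mu|-q^2|\nu|=q^2|\nu|.
\]
Divide by $|\nu|$ and use $\int f\,d\mu\ge0$ and $|\mu|\le|\nu|$. This proves \eqref{dual}, and hence \eqref{mixedeq}.

For optimality, let $K=B^n\cap e_n^\perp$ and $L=\conv(K\cup\{(\tan\theta)e_n\})$, with $0<\theta<\pi/2$. Put $\mu=S_{n-1}(K)$, $\nu=S_{n-1}(L)$ and $s=\cos\theta$. Then $\bar\mu$ is uniform on $\{\pm e_n\}$. The measure $\bar\nu$ has mass $s/(1+s)$ at $-e_n$, and its remaining mass lies on $\{v_n=s\}$. Also $q=2s/(1+s)$. Under any coupling,
\[
\ip uv=u_n\bigl(s-(1+s)\mathbf 1\{v=-e_n\}\bigr)
\]
almost surely. Since $u_n$ has mean zero, $\ip uv$ has mean at most $s$. Consequently
\[
\frac{W_2(\bar\mu,\bar\nu)^2}{1-q^2}\ge\frac{2(1-s)}{1-q^2}=\frac{2(1+s)^2}{1+3s}\longrightarrow2\qquad(\theta\to0).
\]

Finally, $S_i(K)=S(K[i],B^n[n-1-i],\cdot)$ has mass proportional to $V_i(K)$. Apply \eqref{mixedeq} to $K\subset M$ and to $L\subset M$, and use $2(1-q^2)\le4(1-q)$. The triangle inequality gives
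\[
W_2\bigl(\overline{S_i(K)},\overline{S_i(L)}\bigr)^2\le8\Bigl(1-\frac{V_i(K)}{V_i(M)}\Bigr)+8\Bigl(1-\frac{V_i(L)}{V_i(M)}\Bigr),
\]
which is \eqref{area}.
\end{proof}

\end{document}
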